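\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Exchange of one eigenvalue]
{Averages of characteristic polynomials by exchange of one eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Borodin and Strahov that express
averages of products and ratios of characteristic polynomials, in orthogonal,
symplectic and unitary ensembles with arbitrary weight, as pfaffians and
determinants of two-point averages. We sum the residues of a rational function
built from two independent ensembles. The residues at the eigenvalues cancel
after averaging, and the remaining ones form the row expansion of the pfaffian
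or determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $H$ be a random matrix from an orthogonal, unitary or symplectic ensemble.
We are concerned with the averages
\begin{equation}\label{averages}
\left\langle\frac{\det(u_1-H)\cdots\det(u_k-H)}
{\det(v_1-H)\cdots\det(v_m-H)}\right\rangle .
\end{equation}
For unitary ensembles, determinantal formulas were found by Br\'ezin and Hikami
\cite{BH}, Strahov and Fyodorov \cite{SF}, and Baik, Deift and Strahov
\cite{BDS}. Borodin and Strahov \cite{BS} showed that in all three classes
\eqref{averages} is, up to an explicit factor, a pfaffian or a determinant of
averages with two factors. They proved this for discrete point processes, by
means of $L$-ensembles and particle-hole involutions, and then passed to a
continuous limit.

The simplest earlier proof of the pfaffian formulas that we know is due to
Kieburg and Guhr \cite{KG}. They write the integrand as a Cauchy--Vandermonde
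determinant, integrate it by an extension of de Bruijn's formula, take a
pfaffian Schur complement with respect to the moment matrix, and identify the
resulting entries as two-point averages.

Our goal is a proof that needs none of these steps. We use the fact that the
residues of a rational function of order $O(t^{-2})$ at infinity add up to
zero. The only property of pfaffians and determinants that we use is their
expansion along the first row.

\subsection{The results}
Fix $\beta\in\{1,2,4\}$ and a positive measure $\mu$ on $\R$ with finite
moments and infinite support; atoms are allowed. For finite sequences of
numbers write
\[
V(u)=\prod_{i<j}(u_i-u_j),\qquad \Pi(u;v)=\prod_{i,j}(u_i-v_j).
\]
Put $q=1$ for $\beta=1,2$ and $q=2$ for $\beta=4$. A configuration
$x\in\R^n$ of eigenvalues has the characteristic polynomial
\[
\chi(t)=\chi_x(t)=\prod_{i=1}^n(t-x_i)^q .
\]
We label the ensembles by its degree $d=qn$, so that only even labels occur for
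$\beta=4$, and set
\[
\nu_d(dx)=\frac{|V(x)|^\beta}{n!}\prod_{i=1}^n\mu(dx_i),\qquad
Z_d=\nu_d(\R^n)>0,\qquad
\langle g\rangle_d=\frac1{Z_d}\int g\,d\nu_d .
\]
Here $\nu_0$ is the unit mass at the empty configuration. For $d<0$ we put
$\nu_d=0$.

\begin{thm}[orthogonal and symplectic cases]\label{thmPf}
Let $\beta=1$ or $4$. Let $u_1,\dots,u_k$, $v_1,\dots,v_m$ be distinct complex
numbers, with $k+m$ even and $v_j\notin\R$. If $d\ge1$ and $M=d+k-m\ge2$, then
\[
\left\langle\frac{\prod_i\chi(u_i)}{\prod_j\chi(v_j)}\right\rangle_{d}
=\frac{Z_M}{Z_d}\,\frac{\Pi(u;v)}{V(u)V(v)}\,\Pf W,
\]
where $W$ is the skew-symmetric matrix indexed by $(u,v)$ with entries
\begin{align*}
W(u_i,u_j)&=\frac{Z_{M-2}}{Z_M}\,(u_i-u_j)\,
 \bigl\langle\chi(u_i)\chi(u_j)\bigr\rangle_{M-2},\\
W(u_i,v_j)&=\frac1{u_i-v_j}
 \left\langle\frac{\chi(u_i)}{\chi(v_j)}\right\rangle_{M},\\
W(v_i,v_j)&=\frac{Z_{M+2}}{Z_M}\,(v_i-v_j)
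 \left\langle\frac1{\chi(v_i)\chi(v_j)}\right\rangle_{M+2}.
\end{align*}
\end{thm}

Taking $d=2N$ and $M=2N+2S$ gives both parts of \cite[Theorem 1.2.1]{BS}, where
$Z_{2N}$ is called $C^{(1)}_{2N}$ or $C^{(4)}_N$. For $\beta=1$ the theorem
also covers matrices of odd size, as does \cite{KG}. The same argument proves
the companion result \cite[Theorem 1.2.2]{BS}.

\begin{thm}[unitary case]\label{thmDet}
Let $\beta=2$. Let $u,v,u',v'$ be sequences of complex numbers of lengths
$k,m,k',m'$, with $k-m=k'-m'=S$. Suppose that the entries of $(u,v)$ are
distinct, that those of $(u',v')$ are distinct, and that $v_j,v'_j\notin\R$.
If $d\ge1$ and $M=d+S\ge1$, then
\[
\left\langle\frac{\prod_i\chi(u_i)\prod_i\chi(u'_i)}
{\prod_j\chi(v_j)\prod_j\chi(v'_j)}\right\rangle_{d}
=(-1)^{w(k,k')}\frac{Z_M}{Z_d}\,
\frac{\Pi(u;v)\,\Pi(u';v')}{V(u)V(v)V(u')V(v')}\,\det W .
\]
Here $w(k,k')=\frac12\bigl[(k+k')^2+k'-k\bigr]$, and $W$ has rows $(u,v')$,
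columns $(u',v)$, and entries
\begin{align*}
W(u_i,u'_j)&=\frac{Z_{M-1}}{Z_M}
 \bigl\langle\chi(u_i)\chi(u'_j)\bigr\rangle_{M-1},\\
W(u_i,v_j)&=\frac1{u_i-v_j}
 \left\langle\frac{\chi(u_i)}{\chi(v_j)}\right\rangle_{M},\qquad
W(v'_i,u'_j)=\frac1{v'_i-u'_j}
 \left\langle\frac{\chi(u'_j)}{\chi(v'_i)}\right\rangle_{M},\\
W(v'_i,v_j)&=\frac{Z_{M+1}}{Z_M}
 \left\langle\frac1{\chi(v'_i)\chi(v_j)}\right\rangle_{M+1}.
\end{align*}
\end{thm}

\subsection{The method: exchange of one eigenvalue}
Take two independent configurations $x$ and $y$, and divide the points
$u_i,v_j$ between them. Multiply $\chi_x(t)/\chi_y(t)$ by linear factors
attached to these points, and sum the residues. A residue at $u_i$ or $v_j$
moves that point from one ensemble to the other. These residues are the terms
of a row expansion.

A residue at a point of $y$ takes one eigenvalue out of $y$. These residues
cancel against those of the reciprocal function. For $\beta=4$ the reason is
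that a Wronskian is skew-symmetric. For $\beta=1$ it is that a real polynomial
of even degree crosses the axis upwards as often as downwards.

Sections \ref{secPoints} and \ref{secPf} contain the whole proof of Theorem
\ref{thmPf}. Section \ref{secDet} treats the unitary case.

\subsection{Final remarks}
The strategy of deducing such formulas from a bilinear identity comes from
integrable systems. When all the points are in the numerator, our identity
\eqref{bilinear} is the Fay identity of Adler, Shiota and van Moerbeke for
Pfaff $\tau$-functions, and they also give the corresponding pfaffian formula
\cite[Theorems 3.2 and 3.3]{ASvM}. They obtain it from the two-dimensional Toda
hierarchy for moment determinants. The link between the formulas of \cite{BS}
and Fay identities is also the subject of \cite{BB}. The computation in
Proposition \ref{propUnitary} is a form of the usual derivation of Hirota's
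equation from orthogonality, see \cite{EKR}, with the polynomials left as
integrals. Sinclair \cite{Si} derives bilinear identities for $\beta=L^2$ by
inserting and extracting particles in an exterior algebra.

What we add is a direct derivation from the eigenvalue density (Lemma
\ref{lemRes} and Proposition \ref{propSkew}), in which numerators and
denominators are treated alike. We have not found this proof in the literature.
The Gaussian scaling limits in \cite{BS} require in addition an asymptotic
analysis of the two-point averages, which we do not revisit.

\section{Charged points}\label{secPoints}

\subsection{Definitions}
Both sides of each theorem are continuous in the $u_i$ and $u'_i$, so we may
assume that these points are also nonreal. Give each point of the numerator the
\emph{charge} $e=1$, and each point of the denominator the charge $e=-1$.

A \emph{list} is a sequence $A=(a_1,a_2,\dots)$ of distinct nonreal charged
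points. Its length is $|A|$, and its total charge is $e(A)$. Put
\begin{align*}
\Phi_x(A)&=\prod_{i<j}(a_i-a_j)^{e(a_i)e(a_j)}\prod_i\chi_x(a_i)^{e(a_i)},\\
P_{x,A}(t)&=\chi_x(t)\prod_i(t-a_i)^{e(a_i)} .
\end{align*}
For the list $(u,v)$ this gives
\begin{equation}\label{Phiuv}
\Phi_x(u,v)=\frac{V(u)V(v)}{\Pi(u;v)}\,
\frac{\prod_i\chi_x(u_i)}{\prod_j\chi_x(v_j)} .
\end{equation}
All the exponents are odd, so $\Phi_x(A)$ is alternating in the points of $A$.
The effect of adding a charged point $z$, or an eigenvalue $t$, is read off
from the definitions:
\begin{align}
\Phi_x(z,A)&=P_{x,A}(z)^{e(z)}\,\Phi_x(A),\label{addpoint}\\
\chi_x(t)^q\,\Phi_{x\cup t}(A)&=(-1)^{q|A|}P_{x,A}(t)^q\,\Phi_x(A).
\label{addeig}
\end{align}
Also, $|V(x\cup t)|^\beta=|V(x)|^\beta|\chi_x(t)|^{\beta/q}$. Hence, if
$h(t,x)$ is symmetric in $x$,
\begin{equation}\label{split}
\int\sum_ih(x_i,x\setminus x_i)\,\nu_{d+q}(dx)
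=\iint h(t,x)\,|\chi_x(t)|^{\beta/q}\,\mu(dt)\,\nu_d(dx).
\end{equation}
The integrand on the right is read as zero when $t\in x$, since $\nu_{d+q}$
gives no mass to configurations with a repeated point. For $d<0$ both sides
vanish, so small degrees will need no separate treatment. Every integrand
below, multiplied by the density of the measure, grows at most polynomially.
Thus all the integrals converge absolutely.

\subsection{The sum of residues}
For disjoint lists $A,B$ and configurations $x,y$, put
\[
R_{x,y}(A,B)=\Phi_x(A)\,\Phi_y(B)\sum_{t\in y}\Res_{t}\frac{P_{x,A}}{P_{y,B}} .
\]

\begin{lem}\label{lemRes}
If $\deg\chi_x+e(A)=M-1$ and $\deg\chi_y+e(B)=M+1$, then
\begin{align*}
-R_{x,y}(A,B)={}&\sum_{i:\,e(a_i)=-1}(-1)^{i-1}\,
 \Phi_x(A\setminus a_i)\,\Phi_y(a_i,B)\\
&+\sum_{j:\,e(b_j)=1}(-1)^{j-1}\,\Phi_x(b_j,A)\,\Phi_y(B\setminus b_j).
\end{align*}
\end{lem}

\begin{proof}
The quotient $P_{x,A}/P_{y,B}$ is $O(t^{-2})$ at infinity, so its residues add
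up to zero. Apart from the points of $y$, its poles are the negative points
$a_i$ and the positive points $b_j$, with residues
\[
\frac{P_{x,A\setminus a_i}(a_i)}{P_{y,B}(a_i)}
\qquad\text{and}\qquad
\frac{P_{x,A}(b_j)}{P_{y,B\setminus b_j}(b_j)} .
\]
Multiply these by $\Phi_x(A)\Phi_y(B)$. Move $a_i$, respectively $b_j$, to the
front of its list, and apply \eqref{addpoint} to both factors. This gives the
stated terms.
\end{proof}

\section{Orthogonal and symplectic ensembles}\label{secPf}

\subsection{Cancellation of the real residues}
Let $\beta=1$ or $4$, and fix $M$, even if $\beta=4$. For disjoint lists $A,B$
of odd lengths put $r=M-1-e(A)$ and $s=M-1-e(B)$. Both numbers have the parity
of $M$. Define
\[
T(A,B)=\iint R_{x,y}(A,B)\,\nu_r(dx)\,\nu_{s+2}(dy).
\]

\begin{prop}\label{propSkew}
$T(A,B)=-T(B,A)$.
\end{prop}

\begin{proof}
Apply \eqref{split} to the sum over the points of $y$. Call the singled-out
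eigenvalue $t$, and keep the name $y$ for the remaining ones. Write
$P=P_{x,A}$ and $Q=P_{y,B}$.

\smallskip\noindent\textbf{Case $\beta=4$.}
The residue at $t$ is $(P/Q)'(t)$. By \eqref{addeig}, it comes with the factor
$\chi_y(t)^2\,\Phi_{y\cup t}(B)=Q(t)^2\,\Phi_y(B)$. Therefore
\[
T(A,B)=\iiint\Phi_x(A)\,\Phi_y(B)\,(P'Q-PQ')(t)\,
\mu(dt)\,\nu_r(dx)\,\nu_s(dy).
\]
(The integrand does vanish for $t\in y$, where $Q$ has a double zero.) This
expression changes sign when $(x,A,r)$ and $(y,B,s)$ are interchanged.

\smallskip\noindent\textbf{Case $\beta=1$.}
The residue at $t$ is $P(t)/Q(t)$. Use \eqref{addeig} first for $(y,B)$ and
then for $(x,A)$, with the convention $\sgn0=0$. The integrand becomes
\begin{align*}
\Phi_x(A)\,\Phi_{y\cup t}(B)\,\frac{P(t)}{Q(t)}\,|\chi_y(t)|
&=-\Phi_x(A)\,\Phi_y(B)\,P(t)\sgn\chi_y(t)\\
&=\Phi_{x\cup t}(A)\,\Phi_y(B)\sgn\bigl(\chi_x(t)\chi_y(t)\bigr)\,|\chi_x(t)| .
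\end{align*}
The eigenvalue $t$ has passed from $y$ to $x$. Note that $\chi_x(t)\chi_y(t)$
is the derivative of $\chi_{x\cup t}\,\chi_y$ at $t$. Reading \eqref{split}
from right to left, we get
\[
T(A,B)=\iint\Phi_x(A)\,\Phi_y(B)\sum_{t\in x}\sgn(\chi_x\chi_y)'(t)\;
\nu_{r+1}(dx)\,\nu_{s+1}(dy).
\]
By symmetry, $T(B,A)$ is the same integral with the sum taken over $t\in y$.
The polynomial $\chi_x\chi_y$ has even degree $r+s+2$, and its zeros are real
and at most double. Its derivative vanishes at the double zeros and alternates
in sign along the simple zeros, which are even in number. So the two sums add
up to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thmPf}}
For a list $A$ of even length put
\[
F(A)=\int\Phi_x(A)\,\nu_{M-e(A)}(dx).
\]
This function is alternating, and $F(\varnothing)=Z_M$. Now let $A,B$ be
disjoint lists of odd lengths. Integrate Lemma \ref{lemRes} against
$\nu_r(dx)\,\nu_{s+2}(dy)$. The result expresses $-T(A,B)$ as a sum over the
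negative points of $A$ and the positive points of $B$. The same formula for
$-T(B,A)$ supplies the remaining points. By Proposition \ref{propSkew},
\begin{equation}\label{bilinear}
\sum_i(-1)^{i-1}F(A\setminus a_i)F(a_i,B)
+\sum_j(-1)^{j-1}F(b_j,A)F(B\setminus b_j)=0 .
\end{equation}
For $A=(z_1)$ and $B=(z_2,\dots,z_{2p})$ this reads
\[
Z_M\,F(z_1,\dots,z_{2p})=\sum_{j=2}^{2p}(-1)^j\,F(z_1,z_j)\,
F(z_2,\dots,\widehat{z_j},\dots,z_{2p}),
\]
which is the expansion of a pfaffian along its first row. By induction on $p$,
\[
\frac{F(z_1,\dots,z_{2p})}{Z_M}
=\Pf\left[\frac{F(z_i,z_j)}{Z_M}\right]_{i,j=1}^{2p},
\]
with zeros on the diagonal. Take $z=(u,v)$. By \eqref{Phiuv}, the matrix on the
right is $W$, and
\[
F(u,v)=Z_d\,\frac{V(u)V(v)}{\Pi(u;v)}
\left\langle\frac{\prod_i\chi(u_i)}{\prod_j\chi(v_j)}\right\rangle_d .
\]
This proves the theorem. \qed

\section{Unitary ensembles}\label{secDet}

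\subsection{Cancellation of the real residues}
Let $\beta=2$, and fix $M$. Each ensemble now carries two lists. When
$e(A)=e(A')$, put
\[
G(A|A')=\int\Phi_x(A)\,\Phi_x(A')\,\nu_{M-e(A)}(dx).
\]

\begin{prop}\label{propUnitary}
Suppose that $A\cap B=A'\cap B'=\varnothing$ and
$e(A')-e(A)=e(B)-e(B')=1$. Then
\begin{align*}
&\sum_{i:\,e(a_i)=-1}(-1)^{i-1}G(A\setminus a_i|A')\,G(a_i,B|B')\\
&\qquad+\sum_{j:\,e(b_j)=1}(-1)^{j-1}G(b_j,A|A')\,G(B\setminus b_j|B')\\
={}&\sum_{i:\,e(b'_i)=-1}(-1)^{i-1}G(A|b'_i,A')\,G(B|B'\setminus b'_i)\\
&\qquad+\sum_{j:\,e(a'_j)=1}(-1)^{j-1}G(A|A'\setminus a'_j)\,G(B|a'_j,B').
\end{align*}
\end{prop}

\begin{proof}
Put $r=M-e(A')$ and $s=M-e(B)$. By Lemma \ref{lemRes}, the left side equals
\[
-\iint R_{x,y}(A,B)\,\Phi_x(A')\,\Phi_y(B')\,\nu_r(dx)\,\nu_{s+1}(dy).
\]
Single out an eigenvalue $t$ of $y$ by \eqref{split}. The residue at $t$ is
$P_{x,A}(t)/P_{y,B}(t)$. Since $|B|+|B'|$ is odd, \eqref{addeig} gives
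\[
\chi_y(t)^2\,\Phi_{y\cup t}(B)\,\Phi_{y\cup t}(B')
=-P_{y,B}(t)\,P_{y,B'}(t)\,\Phi_y(B)\,\Phi_y(B').
\]
Hence the left side is
\[
\iiint\Phi_x(A)\Phi_x(A')\Phi_y(B)\Phi_y(B')\,P_{x,A}(t)P_{y,B'}(t)\,
\mu(dt)\,\nu_r(dx)\,\nu_s(dy).
\]
The interchange $(x,A,A',r)\leftrightarrow(y,B',B,s)$ preserves the hypotheses
and this integral, and it turns the left side into the right side.
\end{proof}

\subsection{Proof of Theorem \ref{thmDet}}
Write $G=G(u,v|u',v')$. In view of \eqref{Phiuv}, we have to show that
\[
G=(-1)^{w(k,k')}Z_M\det W .
\]
We prove this for fixed $M$ and all $S$, by induction on the size of $W$. For
size zero it says that $G(\varnothing|\varnothing)=Z_M$. The entries of $W$
are given by
\begin{align*}
Z_MW(u_i,u'_j)&=G(u_i|u'_j),&
Z_MW(u_i,v_j)&=-G(v_j,u_i|\varnothing),\\
Z_MW(v'_i,u'_j)&=-G(\varnothing|u'_j,v'_i),&
Z_MW(v'_i,v_j)&=G(v_j|v'_i).
\end{align*}
For a column label $c$, let $G_c$ be obtained from $G$ by deleting the point
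$c$ and the point that labels the first row. Apply Proposition
\ref{propUnitary} with the point of the first row alone in $(B|B')$ and all the
other points in $(A|A')$.

If $k\ge1$, then $(B|B')=(u_1|\varnothing)$, and we obtain
\[
G=\sum_j(-1)^{j-1}W(u_1,u'_j)\,G_{u'_j}
+\sum_j(-1)^{k+j}W(u_1,v_j)\,G_{v_j}.
\]
If $k=0$, then $(B|B')=(\varnothing|v'_1)$, and we obtain
\[
(-1)^{k'}G=\sum_j(-1)^{j-1}W(v'_1,u'_j)\,G_{u'_j}
+\sum_j(-1)^{j-1}W(v'_1,v_j)\,G_{v_j}.
\]
Insert the induction hypothesis for each $G_c$. The exponents
$w(k-1,k'-1)$, $w(k-1,k')$ and $w(k,k'-1)$ are smaller than $w(k,k')$ by
$2(k+k'-1)$, $k+k'-1$ and $k+k'$, respectively. So in both cases, in the
resulting formula for $(-1)^{w(k,k')}G/Z_M$, the column $u'_j$ has the sign
$(-1)^{j-1}$ and the column $v_j$ has the sign $(-1)^{k'+j-1}$. This is the
expansion of $\det W$ along its first row. \qed

\end{document}
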